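# Recurrent extensions and functional limit theorems for self-similar Markov processes in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a self-similar Markov process in a cone of $\mathbb R^d$, absorbed at the origin. Assuming only that its height and lifetime are small when it starts near $0$, we determine all its self-similar recurrent extensions. Those which leave $0$ continuously correspond to the invariant measures of a tilted ladder kernel on the sphere. For Feller processes whose jumps are not too heavy, their indices are tail exponents of the maximum, and their existence is equivalent to Cramér's condition for the underlying Markov additive process. This equivalence can fail for heavier jumps. Under irreducibility and regularity assumptions, the excursion measure is unique and is the functional limit of the process conditioned to have a large maximum.

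**Mathematics Subject Classification:** 60G18, 60J25, 60J50, 60F17.

**Key words:** self-similar Markov process, Cramér's condition, excursion measure, Markov additive process.

## 1 Introduction

This work takes up, in arbitrary dimension, the questions about excursions studied by Barczy and Bertoin [3] on the half-line. They considered a Lévy process $\xi$ such that
$$E(\exp(\theta\xi_1))=1\quad\text{for some }\theta>0,$$
obtained limit theorems for $\xi$ conditioned to have a large maximum, and used them to describe the excursion measure of the associated self-similar Markov process (ssMp).

Behind this application lies a problem of Lamperti [16]: in which ways can a ssMp absorbed at $0$ be continued as a ssMp, and when can it leave $0$ continuously? Say that time scales as the power $\alpha$ of space. On the half-line, following Vuolle-Apiala [21], Rivero [19] and Fitzsimmons [7] proved that a continuous exit exists exactly when Cramér's condition holds with $\theta<\alpha$. Pantí, Pardo and Rivero [17] treated the real line, where $\xi$ becomes a Markov additive process modulated by a two-state chain. They conjectured that their approach extends to $\mathbb R^d$. They also expected many technical assumptions to be needed, since the angular part is then an essentially arbitrary Markov process.

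We solve Lamperti's problem in $\mathbb R^d$ with no assumption of irreducibility, ergodicity or duality. The idea is to observe the process when its radius first exceeds the points of an independent Poisson process, and to express Cramér's condition through the resulting chain. This gives a complete classification (Theorem 1).

The classification leads to an explicit criterion for Feller processes whose overshoots have moments of all orders below $\alpha$. A continuous exit then exists if and only if some moment of order less than $1$ of the absorption time is unbounded over the starting directions. We also identify all the possible indices (Theorem 2). The criterion anticipated in [17] follows (Corollary 1). A planar example shows that without the moment assumption, Cramér's condition at fixed times is no longer necessary. Finally, Theorem 3 gives multidimensional counterparts of the two limit theorems of [3], with a rate. It requires a regularity hypothesis which is not needed in [3].

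To our knowledge, earlier work on recurrent extensions for $d\ge2$ concerns special classes of processes, notably reflected Brownian motion in a cone [12] and the isotropic stable process killed outside a Lipschitz cone [14]. The general results in [15] and [13] deal with different questions, namely entrance from an origin which is never visited again, and decomposition at the point of closest reach. The extensions in [2] are one-dimensional.

Some of our tools are borrowed. Fitzsimmons [7] already built excursion measures from excessive measures, and running a chain backwards from its last step goes back to Hunt [9]. Theorem 2 adapts Patterson's construction of conformal measures [18]. The use of the Krein–Rutman theorem for uniqueness at a singular point is due to Bass and Pardoux [4]; see also [12, 6].

Section 2 fixes the notation and introduces the ladder kernel. Extensions are classified in Section 3, the limit theorems are proved in Section 4, and Section 5 contains applications.

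## 2 Preliminaries

### 2.1 Canonical notation

Let $S$ be a Borel subset of the unit sphere of $\mathbb R^d$, let $\Gamma=\{rs:r>0,\ s\in S\}$, and write $\hat x=x/|x|$. We denote by $X$ the canonical process on the Skorokhod space of $\mathbb R^d$-valued paths, and set
$$\zeta=\sup\{t:X_t\ne0\},\qquad H=\sup_t|X_t|,\qquad \tau_r=\inf\{t\ge0:|X_t|>r\}.$$
An *excursion* is a path with $0<\zeta<\infty$, $X_0\in\Gamma\cup\{0\}$ and $X_t\in\Gamma$ for $0<t<\zeta$. We agree that $X_\infty=0$ and that functions on $\Gamma$ vanish at $0$. The letters $c,C$ denote positive constants which may change from line to line.

Throughout, $(P_x)_{x\in\Gamma}$ are the laws of a Borel right process absorbed at $0$, and they are carried by excursions. Absorption may occur continuously or by a jump, so killing is allowed. We fix $\alpha>0$ and assume that $P_{cx}$ is the image of $P_x$ under
$$\Sigma_c:X\mapsto(cX_{c^{-\alpha}t})_{t\ge0},\qquad c>0.$$
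For a measure $\mu$ on $\Gamma$ we write $P_\mu=\int\mu(dx)P_x$. Our only further standing assumption is
$$\lim_{r\to\infty}\ \sup_{s\in S}P_s(H+\zeta>r)=0.\tag{1}$$
Equivalently, $H$ and $\zeta$ tend to $0$ in $P_x$-probability as $x\to0$. This is automatic when $d=1$.

**Lemma 1.** *Let $O_r$ be the total time spent in $\{0<|x|\le r\}$. For every $p>0$ we have $\sup_{x\in\Gamma}E_x(O_r^p)\le C_pr^{\alpha p}$.*

**Proof.** By scaling we take $r=1$. By (1), there is $t_0$ such that $P_y(\zeta\ge t_0)\le1/2$ whenever $|y|\le1$. The strong Markov property, applied when the time spent in the unit ball first exceeds $kt_0$, gives $P_x(O_1>(k+1)t_0)\le\frac12P_x(O_1>kt_0)$. ∎

### 2.2 Recurrent extensions

A measure $n$ on excursions is called a *Markov measure* if:

- $n(H>r)<\infty$ for all $r>0$;
- for each $t\ge0$, on $\{X_t\neq0\}$ and given the past, $X_{t+\cdot}$ has the law $P_{X_t}$.

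The second property then holds at stopping times too. We say that $n$ *leaves $0$ continuously* if $X_0=0$, $n$-a.e., and that $n$ has *index* $\theta$ if its image under $\Sigma_c$ is $c^\theta n$ for all $c>0$.

Let $L_j$ be the time spent in $\{2^j<|x|\le2^{j+1}\}$. Applying Lemma 1 at time $\tau_{2^j}$, we get for every Markov measure, and in particular for $n=P_x$,
$$n(L_j^p)\le C_p\,2^{\alpha pj}\,n(H>2^j),\qquad j\in\mathbb Z.\tag{2}$$

A *recurrent extension* is a càdlàg right process on $\Gamma\cup\{0\}$ which behaves as $X$ until it hits $0$ and spends zero Lebesgue time at $0$. By (1), the origin is regular for such a process.

We use the theorem of Itô [10], in the form completed by Salisbury [20]. Recurrent extensions correspond bijectively, through their excursion measures taken up to a constant factor, to the infinite Markov measures $n$ such that $n(1\wedge\zeta)<\infty$ and no non-zero finite Markov measure $n'\le n$ leaves $0$ continuously.

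The last requirement always holds here. Indeed, for a finite Markov measure $n'$ leaving $0$ continuously, (1) and dominated convergence give
$$n'(\zeta>t+\delta)=n'(P_{X_\delta}(\zeta>t))\to0\qquad\text{as }\delta\to0,$$
for every $t>0$, so $n'=0$.

**Lemma 2.** *A non-zero Markov measure is the excursion measure of a self-similar recurrent extension if and only if it has an index $\theta\in(0,\alpha)$.*

**Proof.** An extension is self-similar exactly when each $\Sigma_c$ maps $n$ to a multiple $\chi(c)n$. The function $\chi$ is multiplicative and $n(H>r/c)=\chi(c)n(H>r)$, so $\chi(c)=c^\theta$ with $\theta>0$. A non-zero measure with such an index is infinite.

If $\theta\ge\alpha$, the identity $n(\zeta>t)=t^{-\theta/\alpha}n(\zeta>1)$ gives $n(1\wedge\zeta)=\infty$. If $\theta<\alpha$, then (2) gives $n(1\wedge\zeta)\le n(H>1)+\sum_{j<0}n(L_j)<\infty$. ∎

### 2.3 Cramér's condition

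Fix $\lambda\ge\alpha$, and let $\Pi$ be a Poisson process of *levels* on $(0,\infty)$, with intensity $\lambda\,dr/r$ and independent of $X$. We keep the same notation for measures enlarged in this way.

The *ladder times* are the distinct finite values of $\tau_r$, $r\in\Pi$, and the positions at these times are the *ladder points*. At a ladder time $T$ we have $|X_T|=\sup_{t\le T}|X_t|$. Almost surely, the next ladder time is $\tau_{R|X_T|}$, provided this is finite, where $R|X_T|$ is the first level strictly above $|X_T|$. The factor $R$ is independent of $X$ and of the earlier factors, and $P(R>r)=r^{-\lambda}$ for $r\ge1$. Each step uses a new level, so
$$\#\{\text{ladder points with radius in }[a,a']\}\le\big(1+\#(\Pi\cap[a,a'])\big)\mathbf 1_{\{H\ge a\}}.\tag{3}$$

Under $P_x$ there are finitely many ladder times $0=T_0<T_1<\cdots$. We put $T_k=\infty$ after the last one. Then $Y_k=X_{T_k}$ is a Markov chain, with a sub-Markovian kernel $K$ on $\Gamma$. For $\theta>0$, define the tilted kernel on $S$ by
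$$K_\theta f(s)=E_s\big(|Y_1|^\theta f(\hat Y_1)\big)=\int_1^\infty\lambda r^{-\lambda-1}E_s\big(|X_{\tau_r}|^\theta f(\hat X_{\tau_r}),\,\tau_r<\infty\big)\,dr.$$
Our version of Cramér's condition is the existence of a non-zero finite measure $\pi$ on $S$ with
$$\pi K_\theta=\pi.\tag{4}$$
By scaling and a change of variables, (4) is equivalent to $mK=m$, where
$$m(g)=\int_0^\infty r^{-\theta-1}dr\int_S\pi(ds)\,g(rs).\tag{5}$$

**Remark.** When $S$ is a point, let $\phi$ be the Laplace exponent of the ascending ladder heights of the underlying Lévy process. The Pecherskii–Rogozin identity gives $K_\theta1=1-\phi(-\theta)/\phi(\lambda-\theta)$ for $\theta<\lambda$. So (4) reads $\phi(-\theta)=0$, the ladder form of Cramér's condition used in [5].

## 3 Excursions away from the origin

### 3.1 Classification

**Theorem 1.** *Assume (1). There is a self-similar recurrent extension which leaves $0$ continuously if and only if (4) has a non-zero finite solution for some $\theta\in(0,\alpha)$. These extensions are in bijection with the pairs $(\theta,\pi)$ such that $0<\theta<\alpha$ and $\pi$ is a probability measure satisfying (4).*

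*More generally, the excursion measures of all the self-similar recurrent extensions are exactly the non-zero measures*
$$n=n_\pi+\int_0^\infty r^{-\theta-1}dr\int_S\mu(ds)\,P_{rs},$$
*where $0<\theta<\alpha$, $\pi$ is a finite solution of (4), $\mu$ is a measure on $S$ with $E_\mu(H^\theta)<\infty$, and $n_\pi$ is given by Lemma 3 below. The triple $(\theta,\pi,\mu)$ is determined by $n$.*

The restrictions of a Markov measure with index $\theta$ to $\{X_0=0\}$ and to $\{X_0\neq0\}$ are Markov measures with index $\theta$. The second is a mixture of the laws $P_x$, and scaling forces the mixing measure to be of the form $r^{-\theta-1}dr\,\mu(ds)$. This mixture gives mass $\theta^{-1}E_\mu(H^\theta)$ to $\{H>1\}$. By Lemma 2, it therefore remains to prove the following statement.

**Lemma 3.** *Let $0<\theta<\lambda$. There is a linear bijection $\pi\mapsto n_\pi$ from the finite solutions of (4) onto the Markov measures with index $\theta$ which leave $0$ continuously. The intensity of the ladder points under $n_\pi$ is the measure $m$ in (5).*

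**Proof.** *Step 1: from $n$ to $\pi$.* Let $n$ be such a Markov measure. Set $m(g)=n(\sum_Tg(X_T))$, where the sum runs over the ladder times. By (3), $m$ is finite on annuli. Since $n$ has index $\theta$ and the law of $\Pi$ is invariant under dilations, $m$ has the form (5) with $\pi$ finite.

Apply the strong Markov property at the successive ladder times generated by the levels above $a$, and let $a\downarrow0$. For every functional $F\ge0$ of a path and its ladder times, we obtain
$$n\Big(\sum_TF(X_{T+\cdot})\Big)=E_m(F).\tag{6}$$
Under $n$ we have $\tau_r>0$ for $r>0$, and $\tau_r\downarrow0$ as $r\downarrow0$. So every ladder time is the successor of exactly one other. Taking $F=g(Y_1)$ in (6) gives $mK=m$, which is (4).

On $\{H>a\}$ there is a last ladder time strictly before $\tau_a$. Hence (6) also yields
$$n\big(F(X_{\tau_a+\cdot}),H>a\big)=E_m\big(F(X_{\tau_a+\cdot}),\,0<\tau_a\le T_1,\,\tau_a<\infty\big).$$
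Letting $a\downarrow0$, we see that $\pi$ determines $n$.

*Step 2: an infinite sequence of pieces.* Conversely, let $\pi$ solve (4) and define $m$ by (5). Cut the path into pieces at its ladder times, each piece including its end point. Under $P_m$ restricted to $\{T_k<\infty=T_{k+1}\}$ there are $k+1$ pieces, which we label $W_{-k},\dots,W_0$.

Since $mK=m$, erasing the first piece turns the measure of rank $k$ into the measure of rank $k-1$. These measures become finite when the starting point of $W_0$ is restricted to an annulus. Kolmogorov's theorem thus provides a $\sigma$-finite measure $N$ on sequences $(W_j)_{j\le0}$ with these marginals.

Let $Z_j$ be the starting point of $W_j$, which is also the end point of $W_{j-1}$. Summing over the number of remaining pieces, we get for $k\ge0$
$$N\Big(\sum_{j\le0}G(W_{j-k},\dots,W_{j-1})F(W_j,\dots,W_0)\Big)=E_m\big(G(\text{first }k\text{ pieces})\,E_{Y_k}(F),\,T_k<\infty\big).$$
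In particular, the points $Z_j$ have intensity $m$. Restricting $Z_j$ to an annulus and using the monotone class theorem, we deduce that for all $F,G\ge0$,
$$N\Big(\sum_jG(W_i,i<j)\,F(W_j,\dots,W_0)\Big)=N\Big(\sum_jG(W_i,i<j)\,E_{Z_j}(F)\Big).\tag{7}$$
The sequence $|Z_j|$ increases and $m$ is finite on annuli, so $Z_j\to0$ as $j\to-\infty$, $N$-a.e.

*Step 3: concatenation.* Let $V_i$ be the total duration of the pieces which start in $A_i=\{e^{-i-1}<|x|\le e^{-i}\}$. Under $P_x$ we have $V_i\le O_{Re^{-i}}$, where $Re^{-i}$ is the first level above $e^{-i}$. Choose $p<\lambda/\alpha$ and $\eta>0$ such that $(\alpha-\eta)p>\theta$. By (7), Lemma 1 and Markov's inequality,
$$N(V_i>e^{-\eta i})\le\int_{A_i}m(dx)\,P_x(V_i>e^{-\eta i})\le Ce^{\theta i}e^{-(\alpha-\eta)pi}.$$
This is summable over $i\ge0$. By the Borel–Cantelli lemma, the total duration of all the pieces is finite a.e.

We may thus concatenate the pieces and put $X_0=0$. For $j<0$, the piece $W_j$ stays in the ball of radius $|Z_{j+1}|$. So the result is right-continuous at $0$ and is an excursion. Let $n_\pi$ be its distribution under $N$. It has index $\theta$ by (5). Its height is that of the last piece, whence
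$$n_\pi(H>a)=P_m(T_1=\infty,\,H>a)\le\int m(dx)P(R|x|>a)=\theta^{-1}\pi(S)E(R^\theta)\,a^{-\theta}<\infty.$$

*Step 4: Markov property and intensity.* Let $\sigma_a$ be the starting time of the first piece with $|Z_j|>a$. By (7), on $\{\sigma_a<\infty\}$ and given the earlier pieces, $X_{\sigma_a+\cdot}$ has the law $P_{X_{\sigma_a}}$. The Markov property at a time $t>0$ therefore holds on $\{\sigma_a<t\}$. As $\sigma_a\downarrow0$ when $a\downarrow0$, $n_\pi$ is a Markov measure.

Finally, let $g\ge0$ vanish on $\{|x|\le a'\}$. We compare $\sum_jg(Z_j)$ with the sum of $g$ over the ladder points generated by a new independent copy of $\Pi$. On $\{\sigma_a<\infty,|X_{\sigma_a}|\le a'\}$, given the pieces before $\sigma_a$, both sums have conditional mean $E_{X_{\sigma_a}}(\sum_kg(Y_k))$. These events increase to a set of full measure as $a\downarrow0$. So the ladder points under $n_\pi$ have intensity $m$, and the two constructions are inverse to each other. ∎

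### 3.2 Existence and the set of indices

We now solve (4) under the following Feller condition, which implies (1).

**(F)** The set $S$ is compact, and the law of $(X,\zeta)$ under $P_s$ is weakly continuous in $s\in S$.

The size of the outward jumps is measured by
$$b=\sup\Big\{\beta\ge0:\ \sup_{|x|\le1}E_x\big(|X_{\tau_1}|^\beta,\,\tau_1<\infty\big)<\infty\Big\}.$$
For continuous processes $b=\infty$. By Lemma 1 and the compensation formula, $b\ge\alpha$ if jumps from $S$ to $\{|x|>r\}$ occur at a rate which is uniformly $O(r^{-\alpha})$, as for stable-like processes.

For a probability measure $\mu$ on $S$, introduce the tail exponent
$$\theta(\mu)=\sup\{\beta\ge0:E_\mu(H^\beta)<\infty\}.$$

**Theorem 2.** *Assume (F) and $b\ge\alpha$. The indices of the self-similar recurrent extensions which leave $0$ continuously are exactly the numbers $\theta(\mu)$ which are less than $\alpha$. Such an extension exists if and only if*
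$$\sup_{s\in S}E_s(\zeta^p)=\infty\qquad\text{for some }p\in(0,1).$$

We first record two consequences of (F). The family $(P_s)_{s\in S}$ is tight in the Skorokhod space, so
$$\lim_{\delta\to0}\ \sup_{s\in S}P_s\Big(\sup_{t\le\delta}|X_t-s|\ge1/2\Big)=0.\tag{8}$$

Next, if $s_i\to s$, we can realize the convergence of $(X,\zeta)$ almost surely, with a common independent factor $R$. Then $H$ converges, and so does $X_{\tau_r}$ for all but countably many $r$ (see [11], Section VI.2). Hence $Y_1$ converges a.s. Moreover, by scaling,
$$\sup_sE_s(|Y_1|^\beta)\le C\,E(R^\beta)<\infty\qquad\text{for }0<\beta<b\wedge\lambda.\tag{9}$$
By uniform integrability, $K_\beta$ maps $C(S)$ into itself for these values of $\beta$.

**Lemma 4.** *Assume (F), and write $\asymp$ for two-sided bounds which are uniform in $s\in S$.*

*(i) For $0<\beta<\lambda$, $\ E_s(H^\beta)\asymp E_s(\sum_k|Y_k|^\beta)$.*

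*(ii) For $0<\beta<\alpha$, $\ E_s(H^\beta)\asymp E_s(\zeta^{\beta/\alpha})\asymp E_s(\int_0^\zeta|X_t|^{\beta-\alpha}dt)$.*

*(iii) If $b>0$, then $\sup_sE_s(H^\varepsilon)<\infty$ for some $\varepsilon>0$.*

**Proof.** (i) Summing (3) over dyadic annuli bounds the right side by the left. Conversely, $H$ is at most the first level above the last ladder point, so $E_s(H^\beta)\le E(R^\beta)E_s(\sum_k|Y_k|^\beta)$.

(ii) We have $\zeta^{\beta/\alpha}\le\sum_jL_j^{\beta/\alpha}$, and the integral is at most $\sum_j2^{(\beta-\alpha)j}L_j$. By (2), both expectations are bounded by $CE_s(H^\beta)$.

For the converse, consider the doubling times $D_0=0$ and $D_{k+1}=\tau_{2|X_{D_k}|}$. By (8), there is $\delta>0$ such that, from any position $x$, the radius stays in $(|x|/2,2|x|)$ for a time $\delta|x|^\alpha$ with probability at least $1/2$. This gives
$$P_s(\zeta\ge\delta r^\alpha)\ge\tfrac12P_s(H>r),\qquad E_s\Big(\int_0^\zeta|X_t|^{\beta-\alpha}dt\Big)\ge c\,E_s\Big(\sum_k|X_{D_k}|^\beta\Big).$$
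The last sum is at least $(H/2)^\beta$.

(iii) The event $\{T_k<\infty\}$ requires $k$ levels in $(1,H)$. By (1), we can choose $k$ such that $\sup_sP_s(T_k<\infty)\le1/2$. Then (9) and Hölder's inequality give $\sup_sK_\varepsilon^k1(s)<1$ for small $\varepsilon$. So $\sum_jK_\varepsilon^j1$ is bounded, and (i) applies. ∎

**Lemma 5.** *Assume (F) and let $0<\theta<b\wedge\lambda$. Then (4) has a non-zero finite solution if and only if $\theta=\theta(\mu)$ for some probability measure $\mu$ on $S$.*

**Proof.** Let $\pi$ be a probability measure satisfying (4). Then $E_\pi(|Y_k|^\theta)=1$ for every $k$, so $E_\pi(H^\theta)=\infty$ by Lemma 4(i). On the other hand, (6) and (3) give
$$c\,P_\pi(H>r)\le P_m(1\le|X_0|\le e,\,H>r)\le(1+\lambda)\,n_\pi(H>r)=Cr^{-\theta}.$$
Thus $\theta(\pi)=\theta$.

Conversely, suppose $\theta=\theta(\mu)$, and let $M=\sum_{k\ge0}\mu K^k$. This measure is carried by $\{|x|\ge1\}$, is finite on bounded sets, and satisfies $M=\mu+MK$. By Lemma 4(i), $\int|x|^\beta M(dx)$ is finite for $\beta<\theta$ and infinite for $\beta>\theta$.

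Following Patterson [18], we force divergence at $\theta$ by a slowly growing weight. Take $\varepsilon_j\downarrow0$ with $\theta+\varepsilon_0<b\wedge\lambda$. Choose $1=r_0<r_1<\cdots$ tending to $\infty$ such that
$$\int_{r_j\le|x|<r_{j+1}}|x|^{\theta+\varepsilon_j}M(dx)\ge1.$$
Let $w$ be the continuous function on $[1,\infty)$ with $w(1)=1$ which is proportional to $r^{\varepsilon_j}$ on $[r_j,r_{j+1}]$. Then $w(r)\ge r^{\varepsilon_j}$ on that interval, and
$$1\le w(rv)/w(r)\le v^{\varepsilon_j}\qquad\text{for }r\ge r_j,\ v\ge1.$$
Hence $z_\beta=\int|x|^\beta w(|x|)M(dx)$ is finite for $\beta<\theta$ and tends to $\infty$ as $\beta\uparrow\theta$. Define probability measures on $S$ by
$$\pi_\beta(f)=z_\beta^{-1}\int|x|^\beta w(|x|)f(\hat x)\,M(dx).$$

For $f\in C(S)$, the identity $M=\mu+MK$ and scaling yield
$$\pi_\beta(f-K_\theta f)=z_\beta^{-1}\mu(f)+z_\beta^{-1}\int|x|^\beta w(|x|)\,\Delta(x)\,M(dx),$$
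where
$$\Delta(x)=E_{\hat x}\Big[\Big(|Y_1|^\beta\frac{w(|x||Y_1|)}{w(|x|)}-|Y_1|^\theta\Big)f(\hat Y_1),\ T_1<\infty\Big].$$
For $|x|\ge r_j$, both terms of the difference lie between $|Y_1|^\beta$ and $|Y_1|^{\theta+\varepsilon_j}$. Using (9) with an exponent slightly above $\theta+\varepsilon_0$, we get $|\Delta(x)|\le C(\theta+\varepsilon_j-\beta)$, with $C$ independent of $j$ and $\beta$.

In particular $\Delta$ is bounded, so the contribution of $\{|x|<r_j\}$ vanishes as $z_\beta\to\infty$. Therefore
$$\limsup_{\beta\uparrow\theta}|\pi_\beta(f-K_\theta f)|\le C\varepsilon_j\qquad\text{for every }j.$$
Since $S$ is compact and $K_\theta f$ is continuous, any weak limit point of $\pi_\beta$ is a probability measure satisfying (4). ∎

**Proof of Theorem 2.** By Lemma 4(iii), every $\theta(\mu)$ is positive. The first assertion thus follows from Theorem 1 and Lemma 5.

If $\sup_sE_s(H^\beta)=\infty$, choose $s_k$ with $E_{s_k}(H^\beta)\ge2^k$. Then $E_\mu(H^\beta)=\infty$ for $\mu=\sum_{k\ge1}2^{-k}\delta_{s_k}$. So some $\theta(\mu)$ is less than $\alpha$ if and only if $\sup_sE_s(H^\beta)=\infty$ for some $\beta<\alpha$. We conclude by Lemma 4(ii). ∎

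**Remarks.** (a) Any non-empty compact subset of $(0,2)$ is the set of indices of a planar diffusion with $\alpha=2$. Let $X$ move along the ray through $s$ as a Bessel process of dimension $2-\vartheta(s)$, where $\vartheta:S\to(0,2)$ is continuous. Then $P_s(H>r)=r^{-\vartheta(s)}$, and the indices form the range of $\vartheta$.

(b) The bound $b\ge\alpha$ cannot be lowered. On the real line, let $X$ wait at $x$ for an exponential time with mean $|x|^\alpha$. It then jumps to $0$ if $x<0$, and to $-Ux$ if $x>0$, where $P(U>r)=r^{-\theta}$ for $r\ge1$ and $\theta<\alpha$. Here $b=\theta(\delta_1)=\theta$. But $K^2=0$, so (4) has no non-zero solution for any exponent.

## 4 Limits under conditioning to reach a large radius

Remark (a) shows that uniqueness needs some communication between directions. We write $\|\cdot\|$ for the total variation distance, normalized to be at most $1$, and $\mathcal L(\eta,Q)$ for the law of $\eta$ under $Q$. We introduce two hypotheses.

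**(I)** For every $x\in\Gamma$ and every non-empty relatively open $U\subset\Gamma$, there is $t$ with $P_x(X_t\in U)>0$.

**(R)** The map $x\mapsto\mathcal L(X_{\tau_1},P_x)$ is continuous in total variation on $\{x\in\Gamma:|x|<1\}$.

Condition (R) says that harmonic functions bounded by $1$ are locally equicontinuous. It is therefore implied by any interior Hölder estimate.

Let $\sigma$ be the first time at which $|X_t|\vee|X_{t-}|=H$. When shifting a path, we extend it by $0$ at negative times.

**Theorem 3.** *Assume (F), (I), (R), and that $\theta:=\theta(\mu)<b$ for some $\mu$.*

*(i) Up to a constant factor, there is exactly one non-zero Markov measure $n$ which leaves $0$ continuously. It has index $\theta$.*

*(ii) There are $\varepsilon>0$ and a continuous function $h>0$ on $S$ such that*
$$P_x(H>1)=|x|^\theta h(\hat x)\big(1+O(|x|^\varepsilon)\big)\qquad\text{as }x\to0,$$
*and, for $|x|\le a\le1$,*
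$$\big\|\mathcal L\big(X_{\tau_a+\cdot},P_x(\cdot\mid H>1)\big)-\mathcal L\big(X_{\tau_a+\cdot},n(\cdot\mid H>1)\big)\big\|\le C(|x|/a)^\varepsilon,$$
*where the shifted paths are indexed by $[0,\infty)$.*

*(iii) As $x\to0$, the law of $(X,\zeta)$ under $P_x(\cdot\mid H>1)$ converges weakly to its law under $n(\cdot\mid H>1)$. The same holds for the two-sided paths $(X_{\tau_1+t})_{t\in\mathbb R}$ and $(X_{\sigma+t})_{t\in\mathbb R}$.*

These assumptions are in force for the rest of the section. We take $\lambda>\theta$ and fix $\beta\in(\theta,b\wedge\lambda)$. Lemmas 4(iii) and 5 provide a probability measure $\pi$ satisfying (4). We first construct the function which replaces the exponential in the Esscher transform.

**Lemma 6.** *There is a continuous $h>0$ on $S$ such that $u(x)=|x|^\theta h(\hat x)$ satisfies $u(x)=E_x(u(X_{\tau_r}))$ for all $x\in\Gamma$ and $r>0$. In particular,*
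$$0<P_x(H>r)\le C(|x|/r)^\theta.\tag{10}$$

**Proof.** By (R) and (9), $s\mapsto K_\theta(s,\cdot)$ is continuous in total variation. So $K_\theta$ is a compact positive operator on $C(S)$. Its spectral radius $\ell$ is at least $1$, by (4). The Krein–Rutman theorem gives a non-zero $h\ge0$ in $C(S)$ with $K_\theta h=\ell h$. Thus $Ku=\ell u$, and $u(Y_k)$ is a submartingale.

Let $r\ge|x|$, and let $\nu$ be the first $k$ such that $T_k>\tau_r$ or $T_k=\infty$. On $\{\tau_r<\infty\}$, $T_\nu$ is the passage time above the first level larger than $|X_{\tau_r}|$. Hence $E_x(u(Y_\nu))=E_x(Ku(X_{\tau_r}))$. For $k<\nu$ we have $|Y_k|\le r\vee|X_{\tau_r}|$, which has a finite moment of order $\theta$. Optional stopping therefore gives
$$u(x)\le\ell\,E_x(u(X_{\tau_r})),\qquad\text{with equality if }\ell=1.$$

So $E_y(u(X_{\tau_r}))>0$ whenever $u(y)>0$ and $r\ge|y|$. Applying (I) to the open set $\{u>0\}$, we find that for every $x$, $E_x(u(X_{\tau_r}))>0$ for all large $r$. Then $Ku(x)>0$, so $h>0$. Finally, $\pi(h)=\pi(K_\theta h)=\ell\pi(h)$ shows that $\ell=1$. ∎

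We can now introduce the Markov kernels
$$\tilde P_r(x,dy)=\frac{u(y)}{u(x)}\,P_x(X_{\tau_r}\in dy).$$
They satisfy $\tilde P_r\tilde P_{r'}=\tilde P_{r'}$ for $r\le r'$, and $\tilde P_{cr}(cx,\cdot)$ is the dilation of $\tilde P_r(x,\cdot)$ by $c$. By (R) and $\theta<b$, the map $x\mapsto\tilde P_r(x,\cdot)$ is continuous in total variation on $\{|x|<r\}$.

**Lemma 7.** *There are a probability measure $\tilde\rho$ on $\{y\in\Gamma:|y|\ge1\}$ and $\varepsilon>0$ such that $\|\tilde P_1(x,\cdot)-\tilde\rho\|\le C|x|^\varepsilon$ for $|x|\le1$.*

**Proof.** *A moment bound.* Let $|x|<1$ and $a_j=2^{-j}$. On $\{\tau_1<\infty\}$ there is $j\ge0$ with $\tau_{a_{j+1}}<\tau_{a_j}=\tau_1$, and then $|X_{\tau_{a_{j+1}}}|\le a_j$. The Markov property at $\tau_{a_{j+1}}$ and (10) give
$$E_x(|X_{\tau_1}|^\beta)\le C\sum_{j\ge0}P_x(H>a_{j+1})\,a_j^\beta\le C|x|^\theta.$$
The final bound also holds for $|x|=1$, as $\beta<b$. So, with $V(y)=|y|^{\beta-\theta}$, there is $C_0$ such that
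$$\tilde P_1V(x)\le C_0\qquad\text{for }|x|\le1.\tag{11}$$
Consider the kernel $Q(x,\cdot)=\tilde P_1(x/L,\cdot)$ on $\{|x|\ge1\}$. We have $Q^k(x,\cdot)=\tilde P_1(x/L^k,\cdot)$. If $L^{\beta-\theta}\ge2$, then $QV\le V/2+C_0$.

*Overlap.* Let $A$ be the compact set $\{1\le V\le8C_0\}$, and fix $x,x'\in A$ and $r>|x|$. There is an open neighbourhood $U$ of $x$ such that $\|\tilde P_r(y,\cdot)-\tilde P_r(x,\cdot)\|\le1/2$ for $y\in U$. This bound persists when $r$ is replaced by any $L\ge r$.

By (I) and the Markov property, for large $L$ the measure $\tilde P_L(x',\cdot)$ dominates a non-zero mixture of the measures $\tilde P_L(y,\cdot)$, $y\in U$. Thus $\|\tilde P_L(x,\cdot)-\tilde P_L(x',\cdot)\|<1$. This distance is non-increasing in $L$, and is continuous on $A\times A$ for large $L$. By compactness, we can fix a large $L$ and $\delta>0$ such that
$$\|Q(x,\cdot)-Q(x',\cdot)\|\le1-\delta\qquad\text{for }x,x'\in A.$$

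*Contraction.* We argue as Hairer and Mattingly [8]. Put
$$\eta=\frac{\delta}{12C_0},\qquad v=V(x)+V(x'),\qquad \mathrm d(x,x')=(1+\eta v)\mathbf 1_{\{x\ne x'\}}.$$
Take a maximal coupling of $Q(x,\cdot)$ and $Q(x',\cdot)$. If $v\ge8C_0$, the mean of $\mathrm d$ under this coupling is at most $1+\frac34\eta v$. Otherwise $x,x'\in A$, and it is at most $1-\delta+6\eta C_0=1-\delta/2$. In both cases the mean is at most $q\,\mathrm d(x,x')$ for a constant $q<1$. Iterating,
$$\|Q^k(x,\cdot)-Q^k(x',\cdot)\|\le q^k(1+\eta v).$$

For $|x|\le L^{-k}$ we have $\tilde P_1(x,\cdot)=\int\tilde P_1(L^kx,dy)\,Q^k(y,\cdot)$. So (11) yields $\|\tilde P_1(x,\cdot)-\tilde P_1(x',\cdot)\|\le Cq^k$ whenever $|x|,|x'|\le L^{-k}$. The claim follows from Cauchy's criterion. ∎

**Proof of Theorem 3.** Normalize $h$ so that $\tilde\rho(1/u)=1$. We have $P_x(H>1)=u(x)\,\tilde P_1(1/u)(x)$, and $1/u$ is bounded on $\{|y|\ge1\}$. So the first estimate in (ii) follows from Lemma 7.

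For $0\le F\le1$ and $|x|\le a\le1$,
$$E_x\big(F(X_{\tau_a+\cdot}),H>1\big)=u(x)\int\tilde P_a(x,dy)\,\frac{E_y(F,H>1)}{u(y)}.$$
The integrand is uniformly bounded, by (10). By Lemma 7 and scaling, there is therefore a probability measure $\Lambda_a$ on paths such that
$$\big\|\mathcal L\big(X_{\tau_a+\cdot},P_x(\cdot\mid H>1)\big)-\Lambda_a\big\|\le C(|x|/a)^\varepsilon.\tag{12}$$

Let $n$ be any non-zero Markov measure leaving $0$ continuously; $n_\pi$ is one. Then $n(H>1)>0$ by (10). Put $\varphi(y)=E_y(F(X_{\tau_a+\cdot})\mid H>1)$. For $r<a$, the strong Markov property gives
$$n\big(F(X_{\tau_a+\cdot}),H>1\big)=n\big(\varphi(X_{\tau_r}),H>1\big).$$
As $r\to0$ we have $X_{\tau_r}\to0$, so the right side tends to $\Lambda_a(F)\,n(H>1)$ by (12). This identifies $\Lambda_a$ and proves (ii). Letting $a\to0$, we also see that $n(\cdot\mid H>1)$ does not depend on the choice of $n$. By scaling, neither does $n(\cdot\mid H>r)$ for any $r>0$, which proves (i).

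For (iii), we bound the time needed to reach radius $a\le1$. Write $a_j=a2^{-j}$ and $\tau_a=\sum_{j\ge0}(\tau_{a_j}-\tau_{a_{j+1}})$. The Markov property at these times and (10) give
$$E_x(\tau_a,H>1)\le C\sum_{j\ge0}P_x(H>a_{j+1})\sup_{|y|\le a_j}E_y\big(O_{a_j}|X_{\tau_{a_j}}|^\theta\big).$$
By Hölder's inequality and Lemma 1, the supremum is at most $Ca_j^{\alpha+\theta}$. Hence $E_x(\tau_a\mid H>1)\le Ca^\alpha$ for small $x$.

Take $a=|x|^{1/2}$. By (ii), we can couple paths with laws $P_x(\cdot\mid H>1)$ and $n(\cdot\mid H>1)$ so that, with probability tending to $1$, they coincide after their respective times $\tau_a$. Both times are positive and tend to $0$ in probability, and both paths are bounded by $a$ before them. Thus the Skorokhod distance between the paths and the difference of their lifetimes tend to $0$ in probability. On the coupling event, the two-sided paths shifted at $\tau_1$, or at $\sigma$, are within uniform distance $2a$. ∎

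## 5 Some applications

### 5.1 Markov additive processes

By (1), $X$ a.s. does not approach $0$ before time $\zeta$. So $A(t)=\int_0^t|X_w|^{-\alpha}dw$ is finite for $t<\zeta$. Let $\gamma$ be the inverse of $A$, and write
$$X_{\gamma(v)}=e^{\xi_v}\Theta_v,\qquad \Theta_v\in S,\quad v<A(\zeta),$$
with $\xi_v=-\infty$ for $v\ge A(\zeta)$. Then $(\xi,\Theta)$ is the Markov additive process of the Lamperti–Kiu representation [1]. By submultiplicativity we may define
$$\kappa(\beta)=\lim_{k\to\infty}\frac1k\log\sup_{s\in S}E_s(e^{\beta\xi_k}).$$
This generalizes the leading eigenvalue of the matrix exponent in [17]. Cramér's condition is stated there in two forms, through an eigenvector and through a zero of $\kappa$. We treat both.

**Corollary 1.** *Assume (F).*

*(i) Suppose that $E_s(e^{\theta\xi_v}h(\Theta_v))=h(s)$ for all $s$ and $v$, where $0<\theta<\alpha$ and $h$ is positive and continuous. Then there is a self-similar recurrent extension with index $\theta$ which leaves $0$ continuously.*

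*(ii) Suppose that $b\ge\alpha$. A self-similar recurrent extension leaving $0$ continuously exists if and only if $\kappa(\theta)=0$ for some $\theta\in(0,\alpha)$. This root is then unique, and it is the smallest index of such an extension.*

**Proof.** (i) The martingale $e^{\theta\xi_v}h(\Theta_v)$ tends to $0$ a.s. and is bounded before the radius exceeds $r$. Stopping it at that time and integrating over $r$ gives $K_\theta h=h$.

In the coupling described before (9), the variables $|Y_1|^\theta h(\hat Y_1)$ converge a.s., and their means $h(s_i)$ converge to the mean of the limit. By Scheffé's lemma they converge in $L^1$. So $f\mapsto K_\theta(hf)/h$ is a Markov kernel which preserves $C(S)$. As $S$ is compact, it has an invariant probability measure $\nu$. Then $\pi=h^{-1}\nu$ solves (4), and Theorem 1 applies.

(ii) Fix $\beta\in(0,\alpha)$. We have $A(\tau_2)\ge2^{-\alpha}\tau_2$ on $\{\tau_2<\infty\}$. By (8) and Hölder's inequality, for large $q$,
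$$a:=\sup_sE_s\big(|X_{\tau_2}|^\beta e^{-qA(\tau_2)},\,\tau_2<\infty\big)<1.$$
Iterating along the doubling times $D_k$, we get
$$E_s\Big(\sup_{v\le1}e^{\beta\xi_v}\Big)\le\sum_{k\ge0}E_s\big((2|X_{D_k}|)^\beta,\,D_k<\infty,\,A(D_k)\le1\big)\le\frac{2^\beta e^q}{1-a}.$$
So $\kappa(\beta)<\infty$. Also $\kappa(\beta)>-\infty$, by (8) and the Markov property. By Hölder's inequality $\kappa$ is convex, hence continuous, on $(0,\alpha)$.

Now consider
$$g(s)=\int_0^\infty E_s(e^{\beta\xi_v})\,dv=E_s\Big(\int_0^\zeta|X_t|^{\beta-\alpha}dt\Big).$$
If $\kappa(\beta)<0$, then $g$ is bounded. Conversely, suppose that $g$ is bounded. By (8), $\int_0^1E_s(e^{\beta\xi_v})dv\ge c>0$, so
$$E_s\big(e^{\beta\xi_1}g(\Theta_1)\big)\le g(s)-c\le(1-c/\sup g)\,g(s).$$
Since $g\ge c$, iteration gives $\kappa(\beta)<0$.

By Lemma 4(ii), we conclude that $\kappa(\beta)<0$ if and only if $\sup_sE_s(H^\beta)<\infty$. This holds for small $\beta$, by Lemma 4(iii). Hence $\kappa$ has at most one root in $(0,\alpha)$, and it has one exactly when the criterion of Theorem 2 is met. For this root $\theta$, every $\theta(\mu)$ is at least $\theta$. The mixture used in the proof of Theorem 2 gives $\mu$ with $E_\mu(H^\theta)=\infty$, and so $\theta(\mu)=\theta$. ∎

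The next example shows that Theorem 1 cannot be stated in terms of Cramér's condition at fixed times, even under (F).

**Example.** Let $S=\{e^{is}:0\le s\le1\}$. We describe the process in the clock $v$. The angle increases at unit speed until it reaches $1$. While the angle is $s\in(0,1)$, $\xi$ jumps by $1/s$ at unit rate, and is otherwise constant. At angle $1$ the process waits for a standard exponential time and is then killed. There are finitely many jumps, and (F) holds.

For $v\ge1$, a surviving path has angle $1$, and from that angle $E(e^{\theta\xi_v})=e^{-v}$. So for every $\theta>0$, the semigroup $f\mapsto E_\cdot(e^{\theta\xi_v}f(\Theta_v))$ has no positive invariant function and no non-zero finite invariant measure. Moreover $\kappa=\infty$ on $(0,\infty)$, because $\int_0^1e^{\beta/s}ds=\infty$.

Nevertheless, every $\theta\in(0,\alpha)$ is the index of an extension which leaves $0$ continuously. Let $y$ be distributed according to the measure $e^{-\theta y}dy$ on $\mathbb R$. Let $\Xi$ be an independent Poisson process on $(0,1)$ with intensity $e^{\theta/s}ds$, and set
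$$\Theta_v=e^{iv},\qquad \xi_v=y-\sum_{s\in\Xi,\ s>v}1/s,\qquad 0<v\le1.$$
After time $1$, continue as above.

Changing variables from $y$ to $\xi_v$ multiplies the law of $\Xi\cap(v,1)$ by $\prod e^{-\theta/s}$. Given the path up to time $v$, the later jumps therefore occur at unit rate, so the path is Markovian with the required transitions. The intensity of $\Xi$ is not integrable at $0$, so $\xi_{0+}=-\infty$. Returning to the original clock, we obtain a Markov measure with $H=e^y$ and index $\theta$ which leaves $0$ continuously. Lemma 2 provides the extension.

### 5.2 Extensions without a scaling assumption

The uniqueness in Theorem 3(i) holds among all Markov measures. Self-similarity of the extension is then a consequence and need not be assumed.

**Corollary 2.** *Under the assumptions of Theorem 3:*

*(i) If $\theta<\alpha$, exactly one recurrent extension leaves $0$ continuously, and it is self-similar. If $\theta\ge\alpha$, there is none.*

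*(ii) The other self-similar recurrent extensions are those with excursion measure*
$$\int_0^\infty r^{-\beta-1}dr\int_S\mu(ds)\,P_{rs},$$
*where $0<\beta<\theta\wedge\alpha$ and $\mu$ is an arbitrary probability measure on $S$.*

**Proof.** Part (i) follows from Theorem 3(i) and Lemma 2. By Theorem 3(ii) and scaling, $P_s(H>r)$ is comparable to $r^{-\theta}$ for large $r$, uniformly in $s$. So a non-zero measure $\mu$ satisfies $E_\mu(H^\beta)<\infty$ if and only if it is finite and $\beta<\theta$. Part (ii) now follows from Theorem 1. ∎
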